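# Traffic-Oblivious Multi-Commodity Flow Network Design via Detours

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Minimum Multi-Commodity Flow Subgraph problem (MMCFS) asks for the fewest edges of a capacitated digraph that can carry every routable traffic matrix after it is scaled by $\alpha\in(0,1)$. Chimani and Ilsen showed that rounding up a basic optimal solution of the natural LP relaxation is a $\max(1/\alpha,2)$-approximation. We give a short, self-contained proof. The idea is that a commodity may be allowed a negative flow on its own edge without changing which capacities suffice. In the resulting LP, the key lemma is a plain dimension count.

We also settle what "basic" must mean. The guarantee holds for every optimal vertex in the space of the edge variables, and for every basic optimal solution of our LP. It can fail for a solution that is only basic in the joint space of the original edge and flow variables.

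**Keywords:** Multi-commodity flow, Network design, LP-rounding, Extreme points

## 1 Introduction

Chimani and Ilsen [2] introduced MMCFS to model the shutdown of backbone links during quiet hours. The traffic is not known in advance. The remaining links must therefore handle an $\alpha$-fraction of any traffic that the full network could have handled.

Formally, let $G=(V,E)$ be a loopless digraph, possibly with parallel edges. We are given capacities $c\in\mathbb Q_{>0}^E$ and a rational *retention ratio* $\alpha\in(0,1)$. An *$s$-$t$-flow of value $d$* is a non-negative vector in $\mathbb R^E$ whose net outflow is $d$ at $s$, $-d$ at $t$, and $0$ elsewhere. A traffic matrix $T$ is *routable within* $y\in\mathbb R_{\ge0}^E$ if there are $s$-$t$-flows of value $T(s,t)$, one for each pair $s\ne t$, whose sum is at most $y$. Vectors are compared componentwise.

For $A\subseteq E$, let $c_A$ equal $c$ on $A$ and $0$ elsewhere. The set $A$ is *feasible* if $\alpha T$ is routable within $c_A$ whenever $T$ is routable within $c$. MMCFS asks for a feasible set of minimum cardinality, and we denote this cardinality by $\mathrm{OPT}$.

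The main theorem of [2] (Theorem 14 there) concerns a basic optimal solution $x^*\in[0,1]^E$ of a flow LP. It states that the support of $x^*$ is a $\max(1/\alpha,2)$-approximation. The difficulty lies in showing that $x^*$ has no more entries in $(0,\alpha)$ than entries equal to $1$.

**Our contribution.** In Section 3, we characterize the sufficient capacity vectors by *detours*, which can be scaled independently of each other. In Section 4, we deduce the approximation theorem from the following count. Every edge with $x^*_e<\alpha$ needs a non-zero detour, and a basic solution has no more non-zero detours than edges with $x^*_e\in\{0,1\}$. The edges with $x_e^*=0$ appear on both sides and cancel. The complete proof consists of Theorem 1, Lemma 2 and Theorem 3.

The proof in [2] shows that a vector $x^*$ violating the count is the midpoint of two other feasible vectors $x^*\pm p$. Accordingly, we read "basic" as being a vertex of the polytope of feasible vectors $x$, and we prove the theorem for all optimal vertices of that polytope. An LP solver, however, returns a vertex in the joint space of $x$ and the flows. Lemma 5 shows that the theorem is false for such solutions in general. Our LP removes this problem: it is no larger than the original, and each of its basic optimal solutions may be rounded.

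## 2 Related Work

The problem, its LP relaxation, the rounding rule and the counting statement are due to Chimani and Ilsen [2]. They first reduce all traffic matrices to a single one [2, Theorem 3]. For the count [2, Lemma 12], they choose an alternative path for every edge of small positive value and bound its cost using optimality. A linear dependence among these paths then yields a perturbation of $x^*$. To show that the perturbation does not cancel to zero, they examine an edge of maximum cost and treat parallel edges separately. Ilsen, Otten, Aschenbruck and Chimani [4] extend this argument, with the same steps, to bundles of bidirected connections. We know of no other proof.

We keep the linear dependence step, and our final estimate is essentially the one in [4, Theorem 4]. We need no choice of paths, cost inequality, extremal edge or parallel-edge case, and our count does not use optimality. Theorem 1 takes the place of the reduction in [2] and includes it. The rerouting in its proof is akin to the exchange argument in [2, Observation 4].

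Describing flows by their deviation from a default route is an established idea. Barnhart, Hane, Johnson and Sigismondi [1] use cycles relative to a key path for each commodity, and they relax constraints that are restored when violated. In our setting the key path is a single edge, and its sign constraint never has to be restored. The triples formulation of Dong, Olinick, Kratz and Matula [3] also encodes a multi-commodity flow by repeated diversions. Comparing non-zero variables with tight constraints is a standard rounding technique; see Lenstra, Shmoys and Tardos [5].

We use two textbook facts [6]. A non-empty polyhedron that contains no line has a vertex. If a rational LP over such a polyhedron has a finite optimum, then an optimal vertex can be found in polynomial time.

## 3 Structural Results

A *detour for an edge $k$* is a vector $r\in\mathbb R^E$ that has net outflow $0$ at every vertex and satisfies $r(e)\ge0$ for all $e\ne k$. The typical detour for $k=st$ is $-1$ on $k$ and $+1$ along another $s$-$t$-path. Non-negative multiples of detours for $k$ are again detours for $k$. We write $\chi_k$ for the unit vector of $k$.

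Statement (iii) below puts no limit on how much a detour takes off its edge. It may take more than the edge's own demand, because it can also divert traffic that other detours have put there.

**Theorem 1.** *For $y\in\mathbb R^E_{\ge0}$, the following are equivalent.*

- *(i) Whenever $T$ is routable within $c$, the matrix $\alpha T$ is routable within $y$.*
- *(ii) There are $s$-$t$-flows $f_k$ of value $\alpha c(k)$, one for each edge $k=st$, with $\sum_k f_k\le y$.*
- *(iii) There are detours $r_k$, one for each edge $k$, with $\alpha c+\sum_k r_k\le y$.*

*Proof.* (i)⇒(ii): Let $T(s,t)$ be the total capacity of the edges from $s$ to $t$. This matrix is routable within $c$. Route $\alpha T$ within $y$, and divide each $s$-$t$-flow among the edges from $s$ to $t$ in proportion to their capacities.

(ii)⇒(iii): Set $r_k:=f_k-\alpha c(k)\chi_k$.

(iii)⇒(i): Route $\alpha T$ within $\alpha c$, and put these flows and all detours into one list. The sum of the list is at most $y$. We delete the detours one at a time while preserving this bound. Flows will remain flows for the same demands, and each remaining $r_j$ will remain a detour for $j$. When no detour is left, the list routes $\alpha T$ within $y$.

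Consider $r_k$ and let $\delta:=-r_k(k)$. If $\delta\le0$, then $r_k\ge0$ and we simply delete it. Otherwise, note that every other member $g$ of the list has $g(k)\ge0$. Let $\sigma$ be the sum of these values and $\mu:=\max(\sigma,\delta)$. Delete $r_k$ and replace every other member $g$ by

$$g+\frac{g(k)}{\mu}\,r_k .$$

This changes no net outflow. On an edge $e\neq k$, no remaining member decreases, and the sum of the list does not increase because the multipliers add up to $\sigma/\mu\le1$. On $k$, every remaining member is multiplied by $1-\delta/\mu\ge0$. Hence the sum on $k$ changes from $\sigma-\delta$ to $\max(\sigma-\delta,0)$, which is still at most $y(k)$. ∎

## 4 LP-based Approximation

The relaxation of [2] treats every edge as a commodity:

$$
\begin{aligned}
\min\ \sum_{e\in E}x_e\quad\text{s.t.}\quad
& f_k\text{ is an $s$-$t$-flow of value }\alpha c(k) &&\forall k=st\in E,\\
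&\sum_{k\in E}f_k(e)\le x_e\,c(e),\qquad 0\le x_e\le1 &&\forall e\in E.
\end{aligned}
\tag{1}
$$

Let $P\subseteq[0,1]^E$ be the polytope of all $x$ that extend to a feasible solution of (1). Deleting the constraints $f_k(k)\ge0$ and substituting $f_k=\alpha c(k)\chi_k+r_k$ gives the *detour LP*:

$$
\begin{aligned}
\min\ \sum_{e\in E}x_e\quad\text{s.t.}\quad
& r_k\text{ is a detour for }k &&\forall k\in E,\\
&\alpha c(e)+\sum_{k\in E}r_k(e)\le x_e\,c(e),\qquad 0\le x_e\le1 &&\forall e\in E.
\end{aligned}
\tag{2}
$$

Let $Q$ be its polyhedron of feasible pairs $(x,r)$. It contains no line: $x$ and all $r_k(e)$ with $e\ne k$ are non-negative, and they determine each $r_k(k)$ by flow conservation. By Theorem 1 with $y(e)=x_ec(e)$, the projection of $Q$ to the $x$-variables is exactly $P$.

For $x\in P$, we partition $E$ into the *zero*, *low*, *middle* and *high* edges:

$$
Z:=\{e\mid x_e=0\},\quad L:=\{e\mid 0<x_e<\alpha\},\quad M:=\{e\mid \alpha\le x_e<1\},\quad H:=\{e\mid x_e=1\}.
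$$

**Lemma 2.** *Every vertex $(x,r)$ of $Q$ satisfies $|L|\le|H|$.*

*Proof.* For $k\in Z\cup L$ we have $x_k<\alpha$, so the capacity constraint of $k$ forces $r_k(k)<0$. In particular, $r_k\neq0$.

Suppose that $|Z\cup L|>|Z\cup H|$. Then there is a vector $q\ne0$, supported on $Z\cup L$, such that $p:=\sum_k q_kr_k$ vanishes on $Z\cup H$. Replace

$$r_k\ \text{ by }\ (1\pm\varepsilon q_k)\,r_k\qquad\text{and}\qquad x_e\ \text{ by }\ x_e\pm\varepsilon\,p(e)/c(e).$$

Both sides of each capacity constraint change by the same amount, and $x_e$ moves only if $0<x_e<1$. For small $\varepsilon>0$, we thus obtain two points of $Q$ with midpoint $(x,r)$. They are distinct because some $q_kr_k$ is non-zero. This is a contradiction. ∎

The two points only have to differ in their detours, so it does not matter whether $p=0$. Excluding this cancellation is the delicate step in [2] and [4].

We can now prove the main theorem. Case (a) is [2, Theorem 14], and case (b) gives an algorithm that solves a single LP.

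**Theorem 3.** *Let $x^*$ be*

- *(a) a vertex of $P$ that minimizes $\sum_e x_e$, or*
- *(b) the $x$-part of an optimal vertex of LP (2).*

*Then $A:=\{e\in E\mid x^*_e>0\}$ is feasible and $|A|\le\max(1/\alpha,2)\cdot\mathrm{OPT}$. In particular, MMCFS has a polynomial-time $\max(1/\alpha,2)$-approximation.*

*Proof.* Case (a) reduces to case (b). The points of $Q$ that project to the vertex $x^*$ of $P$ form a non-empty face of $Q$. This face contains no line and so has a vertex, which is an optimal vertex of $Q$.

We have $x^*_ec(e)\le c_A(e)$ for all $e$, so $A$ is feasible by Theorem 1. By the same theorem, the incidence vector of every feasible set lies in $P$, and hence $\sum_ex^*_e\le\mathrm{OPT}$. With $\rho:=\max(1/\alpha,2)$, Lemma 2 gives

$$|A|=|L|+|M|+|H|\le|M|+2|H|\le\rho\,\bigl(\alpha|M|+|H|\bigr)\le\rho\sum_{e\in E}x^*_e\le\rho\cdot\mathrm{OPT}.$$

Finally, LP (2) has polynomial size and the feasible solution $x\equiv\alpha$, $r=0$. An optimal vertex can therefore be found in polynomial time. ∎

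This completes the proof. It remains to discuss the other possible reading of "basic", namely vertices $(x,f)$ of LP (1) itself. Our argument covers them under one extra condition.

**Remark 4.** The guarantee of Theorem 3 also holds for every optimal vertex $(x,f)$ of LP (1) with $f_k(k)>0$ for all $k\in L$. To see this, run the proof of Lemma 2 on $r_k:=f_k-\alpha c(k)\chi_k$. No flow uses an edge $k\in Z$, so $0=p(k)=q_kr_k(k)$ and thus $q_k=0$. Only the flows $f_k$ with $k\in L$ change, and for small $\varepsilon$ they stay non-negative on $k$. Both perturbed solutions are therefore feasible for (1), and again $|L|\le|H|$.

Without this condition, a low edge may carry only foreign commodities. Raising and lowering its load then change different flows, and the two changes are not opposite directions in the $(x,f)$-space. The guarantee can then fail by an unbounded factor.

**Lemma 5.** *For every $\alpha\in(0,1)$ and all large $n$, there is a simple acyclic instance on $3n+2$ vertices and an optimal vertex $(x,f)$ of LP (1) such that $|\{e\mid x_e>0\}|>\frac n3\cdot\mathrm{OPT}$.*

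*Proof.* Let $n\ge2$ be large enough that $C:=\alpha n^2/(1-\alpha)\ge3$. The vertices are $a$, $b$, and $u_i,s_i,t_i$ for $1\le i\le n$. The table lists the edges for all $i,j$, together with a solution $f$ that sends each commodity along a single path. Let $y:=\sum_kf_k$ and $x_e:=y(e)/c(e)$.

| edge $k$ | $c(k)$ | path of commodity $k$ | $y(k)$ |
|---|---|---|---|
| $u_is_i$ | $C$ | $k$ itself | $\alpha C+\alpha/n$ |
| $s_ia$ and $bt_j$ | $C$ | $k$ itself | $\alpha C+\alpha n$ |
| $ab$ | $C$ | $k$ itself | $\alpha C+\alpha n^2=C$ |
| $s_it_j$ | $1$ | $s_i,a,b,t_j$ | $\alpha/n^2$ |
| $u_it_j$ | $1/n^2$ | $u_i,s_i,t_j$ | $0$ |

Call the $3n+1$ edges in the first three rows the *backbone*. The solution is feasible and uses $n^2+3n+1$ edges. It has $|L|=n^2$ and $|H|=1$.

*The solution is a vertex.* Suppose it is the midpoint of two feasible solutions. In both, each commodity vanishes outside its path, so both have the flows $f$. All capacity constraints are tight, so both also have the vector $x$.

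*The solution is optimal.* Let $\lambda:=1-3/C\ge0$. Give each edge $e$ the length $\ell(e):=1/c(e)$, and add $\lambda$ to the length of $ab$. Every commodity then follows a shortest path:

- A backbone edge is the only path between its ends.
- Both $s_i$-$t_j$-paths have length $1$.
- The $u_i$-$t_j$-paths have length $1+1/C$, except for the edge $u_it_j$, which has length $n^2$.

Any feasible solution $(x',f')$ with total flow $y'$ has $y'(ab)\le C$. Therefore

$$\sum_ex'_e\ \ge\ \sum_e\ell(e)y'(e)-\lambda\,y'(ab)\ \ge\ \sum_e\ell(e)y(e)-\lambda C\ =\ \sum_ex_e .$$

*A small feasible set.* Keep the backbone and $s_1t_1$. Route each kept commodity on its own edge, and all others along the backbone through $ab$. The edge $ab$ then carries $\alpha C+\alpha(n^2-1)+\alpha=C$, and no backbone edge carries more. By Theorem 1, $\mathrm{OPT}\le3n+2$. Finally, $n^2+3n+1>\frac n3(3n+2)$. ∎

## 5 Conclusion and Open Questions

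Deleting one sign constraint per commodity leaves the feasible capacity vectors unchanged. It reduces the analysis of Chimani and Ilsen's rounding scheme to a dimension count, and it makes every basic optimal solution safe to round.

The question from [2] of whether MMCFS admits a better approximation ratio is not addressed here. It would also be useful to know whether Lemma 5 has a bidirected analogue in the model of [4], and whether detours simplify the analysis there.
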